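\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eqd}{\overset{d}{=}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{ej}[teo]{Example}
\newtheorem{obs}[teo]{Remark}

\begin{document}

\title[The limit law for free geometric means]{A short proof of the limit law for geometric means of free random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_1,T_2,\ldots$ be $*$--free identically distributed operators in a finite von Neumann algebra and put $B_n=|T_n\cdots T_1|^2$. Tucci proved that $B_n^{1/2n}$ converges in distribution, and described the limit by means of the $S$--transform. We deduce his theorem from an exact identity between classical random variables: after multiplication by one independent Pareto variable, the law of $B_n$ has an explicit quantile function. The extra factor disappears on taking $2n$-th roots. The proof uses nothing from free probability except the definition of freeness, and it needs no complex analysis. The identity also gives a universal $O(1/n)$ rate of convergence for the distribution of the Lyapunov exponents.
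\end{abstract}

\maketitle

\section{Introduction}

\noindent Write $\mathcal{M}_+$ for the set of probability measures on $[0,\infty)$ with compact support. Two such measures can be multiplied classically, using independent random variables, or freely, using free positive operators. The second operation is Voiculescu's convolution $\boxtimes$, which is computed with the $S$--transform \cite{Voi}. In this note one classical multiplication is used to read off the asymptotics of $n$ free ones.

\medskip
\noindent Let $\{T_k\}_{k\ge1}$ be $*$--free operators such that every $|T_k|^2$ has distribution $\mu\in\mathcal{M}_+$, and set
$$
B_n=T_1^*T_2^*\cdots T_n^*T_n\cdots T_2T_1 .
$$
With $\beta=\mu(\{0\})$, let $F_\mu(t)=S_\mu(t-1)^{-1/2}$ for $\beta<t<1$ and $F_\mu(t)=0$ for $0<t\le\beta$. Tucci \cite[Theorem 3.2]{Tuc} proved that $B_n^{1/2n}$ converges in distribution and that, when $\mu$ is not a Dirac measure, the limit consists of mass $\beta$ at zero together with the density $(F_\mu^{<-1>})'$. Here $F_\mu^{<-1>}$ denotes the inverse function.

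\medskip
\noindent Our proof rests on the following identity in law. Let $\xi_n$ be a classical random variable with the distribution of $B_n$, let $U$ be uniform on $(0,1)$ and independent of $\xi_n$, and let $W=U/(1-U)$. Then for every $n$
\begin{equation}\label{identity}
\xi_n\,W\ \eqd\ F_\mu(U)^{2n}\,W .
\end{equation}
Since $W^{1/2n}\to1$, it follows at once that $\xi_n^{1/2n}$ converges in law to $F_\mu(U)$.

\medskip
\noindent Let us compare this with the earlier proofs. Tucci passes to the powers of an $R$--diagonal operator. He then applies the theorem of Haagerup and Schultz \cite{HS} on the limit of $((T^*)^nT^n)^{1/2n}$ and the computation of the Brown measure by Haagerup and Larsen \cite{HL}. The simplest proof known to us, and the closest to ours, is that of Haagerup and M\"oller \cite{HM}, which also covers unbounded supports. They quote the multiplicativity of the $S$--transform from Bercovici and Voiculescu \cite{BV} and obtain equation \eqref{level} below. They then trap the distribution function of $B_n^{1/2n}$ between two chains of estimates, treat the points outside the limiting support, and finally adapt the argument to an atom at zero, using the value of $\mu^{\boxtimes n}(\{0\})$. The identity \eqref{identity} replaces all of these steps by a comparison of two explicit distribution functions, with no estimates and no separate case for the atom. Moreover, we do not quote multiplicativity. Lemma \ref{product} proves what is needed with one geometric series, directly for the operators $T_k$.

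\medskip
\noindent Several ingredients are borrowed. Factoring the resolvent of a product through centered resolvents is the idea of Haagerup's proof of Voiculescu's formula \cite{Haa}. The control of such expansions by $2$--norms appears in Haagerup and Larsen \cite{HL} and in Lehner \cite{Leh}. What we observe is that positivity makes the series converge in $L^2$ for every $t\in(\beta,1)$, so that no analytic continuation is required. The statement of Lemma \ref{shape} is in \cite{HL,HM}. The identity \eqref{identity} also has antecedents. When $\beta=0$, its Mellin transform is the formula for fractional moments in \cite[\S4]{HM}, applied to $\mu^{\boxtimes n}$. That formula is derived there after the limit theorem and plays no part in its proof. Pareto scale mixtures also occur in the work of Arizmendi and Hasebe \cite[\S5.2]{AH}, who compute limit laws from the theorem. Our contribution is to see that the identity in law can be proved first, and that it proves the theorem.

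\medskip
\noindent The note is arranged as follows. Section 2 fixes the notation and establishes the elementary properties of $F_\mu$. Section 3 proves the theorem. The last two sections are not needed for the proof: Section 4 has two examples, and Section 5 applies \eqref{identity} to Lyapunov exponents.

\section{Preliminaries and Notation}

\noindent Let $\mu\in\mathcal{M}_+$ with $\beta=\mu(\{0\})<1$, and put
$$
G(s)=\int\frac{s}{s+x}\,d\mu(x),\qquad s>0 .
$$
This function is smooth, has positive derivative, and maps $(0,\infty)$ onto $(\beta,1)$. The $S$--transform is defined by
$$
S_\mu(z)=\frac{1+z}{z}\,\psi_\mu^{<-1>}(z),\quad \beta-1<z<0,\qquad\text{where}\quad \psi_\mu(u)=\int\frac{ux}{1-ux}\,d\mu(x),\quad u<0 .
$$
As $\psi_\mu(-1/s)=G(s)-1$, the definition $F_\mu(t)=S_\mu(t-1)^{-1/2}$ says exactly that
\begin{equation}\label{defF}
G^{<-1>}(t)=\frac{t}{1-t}\,F_\mu(t)^2,\qquad \beta<t<1 .
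\end{equation}

\begin{lem}\label{shape}
On $(\beta,1)$ the function $F_\mu$ is positive, smooth and nondecreasing, and $F_\mu'>0$ there unless $\mu$ is a Dirac measure. Its limits at $\beta$ and at $1$ are, respectively,
$$
r_-=\Big(\int x^{-1}d\mu(x)\Big)^{-1/2}\qquad\text{and}\qquad r_+=\Big(\int x\,d\mu(x)\Big)^{1/2},
$$
with the conventions $1/0=\infty$ and $1/\infty=0$.
\end{lem}

\begin{proof}
Positivity and smoothness follow from \eqref{defF}. So does the formula
$$
H(s):=F_\mu(G(s))^2=\frac{s}{G(s)}-s=\Big(\int\frac{d\mu(x)}{s+x}\Big)^{-1}-s .
$$
By the Cauchy--Schwarz inequality,
$$
H'(s)=\frac{\int(s+x)^{-2}\,d\mu(x)}{\big(\int(s+x)^{-1}\,d\mu(x)\big)^2}-1\ \ge\ 0,
$$
with equality only for a Dirac measure. Monotone convergence gives $H(s)\to r_-^2$ as $s\to0$, and $H(s)=G(s)^{-1}\int\frac{sx}{s+x}\,d\mu(x)\to r_+^2$ as $s\to\infty$.
\end{proof}

\noindent All operators belong to a finite von Neumann algebra $\mathcal{N}$ with a faithful normal tracial state $\tau$, and $\norm{X}_2=\tau(X^*X)^{1/2}$. If $|T|^2$ has distribution $\mu$, then $r_-=\norm{|T|^{-1}}_2^{-1}$ and $r_+=\norm{T}_2$. For $0<t<1$ we write
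$$
\Phi_t(X)=\tau\big((t+(1-t)X)^{-1}\big)
$$
whenever the inverse exists in $\mathcal{N}$, as it does for $X\ge0$. If $1+XY$ is invertible, then $1+YX$ has the inverse $1-Y(1+XY)^{-1}X$, and the two inverses have the same trace. After rescaling, this gives
\begin{equation}\label{cyclic}
\Phi_t(XY)=\Phi_t(YX),
\end{equation}
each side being defined as soon as the other is.

\medskip
\noindent Given two unital $*$--subalgebras, call $z_1\cdots z_m$ ($m\ge1$) an \emph{alternating word} if its letters have trace zero and are taken from the two subalgebras in turn. The subalgebras are free if all alternating words have trace zero. In that case every alternating word satisfies
\begin{equation}\label{words}
\norm{z_1\cdots z_m}_2=\norm{z_1}_2\cdots\norm{z_m}_2 .
\end{equation}
Indeed, in $\tau(z_m^*\cdots z_1^*z_1\cdots z_m)$ write $z_1^*z_1$ as $\norm{z_1}_2^2$ plus an element of trace zero. The second summand produces an alternating word, so \eqref{words} follows by induction.

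\section{Main Results}

\noindent The first step is to show that the condition $\Phi_t(|X|^2)=1$ is stable under free products. This is the only place where freeness is used.

\begin{lem}\label{product}
Let $0<t<1$ and let $X,Y$ be $*$--free. If $\Phi_t(|X|^2)=\Phi_t(|Y|^2)=1$, then $\Phi_t(|YX|^2)=1$.
\end{lem}

\begin{proof}
Put $a=XX^*$ and $b=Y^*Y$. By \eqref{cyclic} we have $\Phi_t(a)=1$, the operator $t+(1-t)ab$ is invertible, and $\Phi_t(|YX|^2)=\Phi_t(X^*bX)=\Phi_t(ab)$. Set $w=t/(1-t)$ and
$$
p=(t+(1-t)a)^{-1}=1+p_0,\qquad q=(t+(1-t)b)^{-1}=1+q_0 .
$$
Then $p_0$ and $q_0$ are free and have trace zero. Since $(1-t)pa=1-tp$ and $(1-t)bq=1-tq$,
$$
p\,\big(t+(1-t)ab\big)\,q=t\,pq+\frac{(1-tp)(1-tq)}{1-t}=1+w\,p_0q_0 .
$$
Hence $K=(1+wp_0q_0)^{-1}$ exists in $\mathcal{N}$, and $\Phi_t(ab)=\tau(qKp)$.

The operator $p(1/t-p)$ is positive, and it is nonzero because $p$ is invertible and $\tau(p)=1\ne1/t$. So $\tau(p^2)<1/t$, that is, $\norm{p_0}_2^2<1/w$. In the same way $\norm{q_0}_2^2<1/w$. By \eqref{words},
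$$
\Big\|K-\sum_{k=0}^{N-1}(-wp_0q_0)^k\Big\|_2=\norm{K(-wp_0q_0)^N}_2\le\norm{K}\,\big(w\norm{p_0}_2\norm{q_0}_2\big)^N\longrightarrow0 .
$$
Therefore
$$
\tau(qKp)=\sum_{k=0}^\infty(-w)^k\,\tau\big((1+q_0)(p_0q_0)^k(1+p_0)\big)=1,
$$
since on multiplying out we find only alternating words, apart from the term $1$ at $k=0$.
\end{proof}

\noindent We can now prove the limit theorem. Convergence in distribution is meant both weakly and in moments.

\begin{teo}[Tucci]\label{main}
Let $\{T_k\}_{k\ge1}$ be $*$--free operators such that every $|T_k|^2$ has distribution $\mu\in\mathcal{M}_+$, and let $B_n=|T_n\cdots T_1|^2$. Then $B_n^{1/2n}$ converges in distribution to a positive operator $\Lambda$ with distribution $\nu\in\mathcal{M}_+$. If $\mu=\delta_\lambda$, then $\nu=\delta_{\sqrt\lambda}$. In all other cases
$$
\nu=\beta\delta_0+\sigma,\qquad d\sigma=f(t)\,\mathbf{1}_{\left(\norm{|T_1|^{-1}}_2^{-1},\,\norm{T_1}_2\right]}(t)\,dt,
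$$
where $\beta=\mu(\{0\})$, $f=(F_\mu^{<-1>})'$ and $F_\mu(t)=S_\mu(t-1)^{-1/2}$.
\end{teo}

\begin{proof}
If $\mu=\delta_0$ then $B_n=0$, so assume $\beta<1$. Write $F=F_\mu$, extended by zero to $(0,\beta]$, and let $\xi_n$, $U$ and $W=U/(1-U)$ be as in the Introduction. Put
$$
Q_n(t)=\frac{t}{1-t}\,F(t)^{2n},\qquad 0<t<1 .
$$
This function vanishes on $(0,\beta]$. On $(\beta,1)$ it equals $F^{2n-2}\,G^{<-1>}$, so by Lemma \ref{shape} it is an increasing bijection from $(\beta,1)$ onto $(0,\infty)$.

\medskip
\noindent\emph{The identity.} Let $s>0$ and write $s=Q_n(t)$ with $\beta<t<1$. By \eqref{defF},
$$
\Phi_t\big(|T_k|^2/F(t)^2\big)=t^{-1}G(Q_1(t))=1\qquad\text{for all }k .
$$
Applying Lemma \ref{product} repeatedly to the operators $T_k/F(t)$ gives $\Phi_t(B_n/F(t)^{2n})=1$. Multiplied by $t$, this reads
\begin{equation}\label{level}
\E\,\frac{s}{s+\xi_n}=t .
\end{equation}
Now $\xi_nW\le s$ if and only if $U\le s/(s+\xi_n)$. Consequently
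$$
\Prob(\xi_nW\le s)=\E\,\frac{s}{s+\xi_n}=t=\Prob(U\le t)=\Prob(Q_n(U)\le s).
$$
As $s>0$ is arbitrary, the nonnegative variables $\xi_nW$ and $Q_n(U)=F(U)^{2n}W$ have the same law. This is \eqref{identity}.

\medskip
\noindent\emph{The limit.} Taking roots, we get
$$
\xi_n^{1/2n}\,W^{1/2n}\ \eqd\ F(U)\,W^{1/2n}.
$$
Since $W^{1/2n}\to1$ pointwise, the right side converges to $F(U)$, and Slutsky's lemma shows that $\xi_n^{1/2n}\to F(U)$ in law. The moments converge as well, because $\norm{B_n^{1/2n}}\le\norm{T_1}$. So we may take for $\Lambda$ the positive element $F$ of $L^\infty((0,1),dt)$, and $\nu$ is the law of $F(U)$.

It remains to read off this law from Lemma \ref{shape}. If $\mu=\delta_\lambda$, then $r_-=r_+=\sqrt\lambda$ and $F$ is this constant. Otherwise $F(U)=0$ with probability $\beta$, and $F$ is an increasing diffeomorphism of $(\beta,1)$ onto $(r_-,r_+)$. It carries Lebesgue measure to the measure with density $(F^{<-1>})'$, as claimed.
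\end{proof}

\begin{obs}
A reader who grants the formula $S_{\mu^{\boxtimes n}}=S_\mu^n$ on $(\beta-1,0)$, as is done in \cite{HM}, can omit Lemma \ref{product}: equation \eqref{level} is then \eqref{defF} for the measure $\mu^{\boxtimes n}$. Neither Lemma \ref{shape} (allowing $r_+=\infty$) nor the passage from \eqref{level} to weak convergence uses compactness of the support. With that formula as input, the same argument therefore gives the extension of Haagerup and M\"oller to all probability measures on $[0,\infty)$.
\end{obs}

\section{Examples}

\noindent The limit laws in the following examples were computed in \cite{Tuc}. We record what \eqref{identity} says about them at finite $n$.

\begin{ej}[Projections]
Let $\mu=\beta\delta_0+(1-\beta)\delta_1$ with $0<\beta<1$. Then $G(s)=(s+\beta)/(s+1)$, so $F_\mu(t)^2=\max\{1-\beta/t,0\}$ and
$$
\xi_nW\eqd\max\{1-\beta/U,0\}^n\,W .
$$
The limit is given by $\nu([0,r])=\beta/(1-r^2)$ for $0\le r\le\sqrt{1-\beta}$.
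\end{ej}

\begin{ej}[Marchenko--Pastur distribution]
For the free Poisson law of parameter $1$ we have $S_\mu(z)=1/(1+z)$. Thus $F_\mu(t)=\sqrt t$ and $\xi_nW\eqd U^nW$. Taking moments of order $\alpha\in(0,1)$ and evaluating two beta integrals, we recover the Fuss--Catalan expression
$$
\tau(B_n^\alpha)=\frac{\E\,(U^nW)^\alpha}{\E\,W^\alpha}=\frac{\Gamma((n+1)\alpha+1)}{\Gamma(n\alpha+2)\,\Gamma(\alpha+1)} .
$$
For $\alpha=k/2n$ this tends to $2/(k+2)$, the $k$-th moment of the density $2t$ on $[0,1]$.
\end{ej}

\section{Lyapunov exponents}

\noindent Suppose that $\mu(\{0\})=0$. Following \cite{Tuc}, the distribution $\gamma$ of $\ln\Lambda$ is called the distribution of the Lyapunov exponents; the theory of these exponents for free operators is due to Kargin \cite{Kar}. In our notation $\gamma$ is the law of $\ln F_\mu(U)$. On the logarithmic scale \eqref{identity} gives an error bound that does not depend on $\mu$.

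\begin{cor}
Under the hypotheses of Theorem \ref{main}, assume $\mu(\{0\})=0$. Then $B_n$ has trivial kernel, and for every bounded $1$--Lipschitz function $\varphi:\mathbb{R}\to\mathbb{R}$,
$$
\Big|\,\tau\Big(\varphi\big(\tfrac{1}{2n}\ln B_n\big)\Big)-\int\varphi\,d\gamma\,\Big|\le\frac{2\ln2}{n}.
$$
\end{cor}

\begin{proof}
The right side of \eqref{identity} is strictly positive, so $\xi_n>0$ almost surely and
$$
\frac{\ln\xi_n}{2n}+\frac{\ln W}{2n}\ \eqd\ \ln F_\mu(U)+\frac{\ln W}{2n}.
$$
Removing the second summand from either side changes the expectation of $\varphi$ by at most $\E|\ln W|/2n$. Finally, $\E|\ln W|=2\int_0^\infty(1+e^y)^{-1}dy=2\ln2$.
\end{proof}

\end{document}
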